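\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Axial charge from fermion scattering off electroweak bubble walls:\\
exact cancellation in uniform hypermagnetic fields and generation by twisted ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermion scattering off electroweak bubble walls in a uniform hypermagnetic field has been proposed as a substitute for $CP$ violation. We show that the net axial charge produced in this way is exactly zero, for any wall profile and speed and any field strength and orientation. The reflection asymmetry of particles alone does not vanish. We find its exact value, summed over Landau levels, and show that antiparticles cancel it. We then show that a net axial current does arise when the field lines are twisted. For an arbitrary wall and a vectorlike coupling, we obtain it to first order in the twist and to all orders in the normal field. For heavy fermions with chiral hypercharge couplings, we obtain it to second order in the field. At small wave number $q$, it is proportional to $(y_R-y_L)^2v^2T/q$ times the hypermagnetic helicity density, where $v$ is the wall speed.
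\end{abstract}

\maketitle

\section{Introduction}

To produce the observed baryon asymmetry, a theory must violate baryon number, $C$ and $CP$, and must do so out of equilibrium~\cite{Sakharov}. A first order electroweak phase transition (EWPT) offers a concrete way. Bubble walls reflect a net chiral charge into the symmetric phase, where sphalerons convert it into baryon number~\cite{Nelson}. In the standard model (SM), however, the transition is not strong enough~\cite{Kajantie}, and the CKM phase gives too small a charge~\cite{Gavela}.

Primordial magnetic fields have been considered as a remedy for both difficulties. Before the EWPT, the long range fields are those of $U(1)_Y$ and are called hypermagnetic. They can strengthen the transition~\cite{Giovannini,Elmfors}. Their helicity is odd under $CP$, and a change in it creates fermions through the anomaly~\cite{Giovannini}. This last effect has been followed through the electroweak crossover~\cite{Kamada} and simulated for a first order transition~\cite{Di}.

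Ayala, Besprosvany, Pallares and Piccinelli~\cite{ABPP} proposed another role for these fields. They considered fermions at normal incidence on a step wall, in a uniform field normal to it. They found different reflection probabilities for the two chiralities and concluded that the wall separates axial charge, as it would with a new source of $CP$ violation. The calculation was extended numerically to kink walls~\cite{APP}, and to three dimensions with transitions between Landau levels neglected~\cite{AB}. Both extensions reached the same conclusion, which is reviewed in Ref.~\cite{review}. Knotted fields were left as an open problem in Ref.~\cite{AB}. Scattering in uniform ordinary magnetic fields was studied in Refs.~\cite{Cea,Campanelli}.

Here we solve the uniform case exactly and then treat twisted fields. In a uniform field, particles and antiparticles carry opposite axial charges and the net effect vanishes. The formula for the net charge in Refs.~\cite{ABPP,APP,AB} therefore does not hold, and we identify the step that fails. In a twisted field the cancellation is lifted. We derive the resulting current, including transverse motion, antiparticles and an arbitrary wall speed. The main results are Eqs.~(\ref{zero}), (\ref{delta}), (\ref{main1}) and (\ref{main2}).

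The paper is arranged as follows. In Sect.~\ref{II} we write the Dirac equation and prove the cancellation. In Sect.~\ref{III} we solve the equation for an arbitrary wall, and in Sect.~\ref{IV} we find the reflection asymmetry of particles. Sections~\ref{V} and~\ref{VI} give the net current in twisted fields, for vectorlike and chiral couplings respectively. We conclude in Sect.~\ref{VII}.

\section{Dirac equation in a hypermagnetic background}\label{II}

We work in the rest frame of a planar wall, with the symmetric phase at $z\to-\infty$. The plasma has temperature $T$ and no chemical potentials. It flows towards $+z$ with speed $0<v<1$, and $\gamma=(1-v^2)^{-1/2}$. Let the Pauli matrices $\sigma_a$ act on spin and $\tau_a$ on the pair $(\Psi_R,\Psi_L)$, so that the chirality $\chi=\pm1$ is the eigenvalue of $\tau_3$. The Dirac equation is
\begin{equation}
i\partial_t\Psi=\left[a^0+\tau_3\,\bm\sigma\cdot(-i\bm\nabla-\bm a)+m(z)\tau_1\right]\Psi ,
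\qquad a^\mu=\mathrm{diag}(a_R^\mu,a_L^\mu).
\label{dirac}
\end{equation}
The mass is real and tends rapidly to $0$ and $m_0>0$ on the two sides. Its profile is otherwise arbitrary. The potentials include the couplings. For a hypermagnetic field they are $a_\chi^\mu=e_\chi Y^\mu$, with $e_\chi=g'y_\chi/2$, while deep in the broken phase $a_R^\mu=a_L^\mu$.

Suppose that the background is stationary and that, far from the wall, it is independent of $z$ and purely magnetic in the plasma frame. At energy $E$ there are then propagating modes, or channels, with definite momenta $p_i$ along $z$. We normalize them to unit flux, the flux density being $\Psi^\dagger\Sigma\Psi$ with $\Sigma=\tau_3\sigma_3$. The scattering matrix $S$ is then unitary. The thermal occupation of a channel is
\begin{equation}
f_i=f(\epsilon_i),\qquad \epsilon_i=\gamma(E-vp_i),\qquad f(\epsilon)=\frac{1}{e^{\epsilon/T}+1}.
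\end{equation}
The charge of chirality $\chi$ injected per unit time into the symmetric phase, in excess of equilibrium, is
\begin{equation}
J_\chi=\int_{-\infty}^{\infty}\frac{dE}{2\pi}\sum_{j\in\chi}\sum_i|S_{ji}|^2\,(f_i-f_j).
\label{current}
\end{equation}
Here $j$ runs over the outgoing channels of chirality $\chi$ in the symmetric phase, and $i$ over all incoming channels on both sides. This is the injected current of non-local baryogenesis~\cite{Nelson}, written in multichannel form~\cite{Buttiker}. The parts $J_\chi^{\pm}$ with $E\gtrless0$ are carried by particles and antiparticles. The axial and fermion number currents are $J_5=J_R-J_L$ and $J_V=J_R+J_L$.

Now define
\begin{equation}
\tilde\Psi(t,x,y,z)=\tau_3\Psi^*(t,x,-y,z),\qquad
\tilde a^\mu(t,x,y,z)=(-a^0,-a^x,a^y,-a^z)(t,x,-y,z).
\label{mirror}
\end{equation}
Since $\bm\sigma^*=(\sigma_1,-\sigma_2,\sigma_3)$, complex conjugation together with $y\to-y$ turns $\bm\sigma\cdot(-i\bm\nabla-\bm a)$ into $-\bm\sigma\cdot(-i\bm\nabla-\tilde{\bm a})$. The factor $\tau_3$ reverses the mass term. Hence $\tilde\Psi$ solves Eq.~(\ref{dirac}) with potential $\tilde a$ and the same wall. The map preserves chirality and flux, and so preserves $|S_{ji}|^2$. It reverses $E$ and $p_i$, and so replaces $f_i$ by $1-f_i$. Therefore
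\begin{equation}
J_\chi^-[a]=-J_\chi^+[\tilde a].
\label{anti}
\end{equation}
If $\tilde a$ equals $a$, up to a gauge transformation and a translation along the wall, it follows that
\begin{equation}
J_R=J_L=0 .
\label{zero}
\end{equation}
The backgrounds of Refs.~\cite{ABPP,APP,AB} have the form $\bm a_\chi=\frac12e_\chi(z)B\,(-y,x,0)$. They satisfy $\tilde a=a$ whatever the functions $e_\chi(z)$, so the net charge vanishes in all of them.

This conclusion does not depend on the scattering description. In the field theory, Eq.~(\ref{mirror}) is $CP$ followed by a rotation by $\pi$ about the $y$ axis. It is a symmetry of the interacting SM when the CKM phase is neglected. It leaves the wall and the flow unchanged, and it reverses each chiral charge density and its current along $z$. On the magnetic field it acts as
\begin{equation}
(B_x,B_y,B_z)(x,y,z)\to(B_x,-B_y,B_z)(x,-y,z).
\end{equation}
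Any uniform field can be placed in the $xz$ plane. It is then invariant, and so is its motional electric field. Starting from a thermal state, the charges averaged over the wall therefore vanish at all times, for any orientation of the field and with collisions included. If the screening fields at the wall break the symmetry spontaneously, the two mirror images are equally likely and the mean is still zero. The same holds for any mirror symmetric ensemble of random fields. A symmetry argument in the same spirit was used by Voloshin to exclude a spontaneous magnetization of domain walls~\cite{Voloshin}.

\section{Solution of the Dirac equation}\label{III}

Let the $xy$ plane be a periodic box of area $\cA$. Since $\bm\nabla\cdot\bm B=0$, the number of flux quanta of each $\bm a_\chi$ through the box is independent of $z$. The condition $a_R=a_L$ in the broken phase then forces the two numbers to have a common value $N$. A piecewise uniform chiral field must thus be accompanied by a tangential field on the wall, as was noted, and then neglected, in Ref.~\cite{APP}.

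We begin with a consistent background that can be solved for any wall, namely
\begin{equation}
a_R^\mu=a_L^\mu=(\gamma v\alpha,\,a_x,\,a_y,\,\gamma\alpha),
\label{background}
\end{equation}
where $\alpha,a_x,a_y$ are smooth functions of $x$ and $y$. In the plasma frame this is the static magnetic field $(\partial_y\alpha,-\partial_x\alpha,B)$, with $B=\partial_xa_y-\partial_ya_x$. It describes field lines whose $Z$ component is already screened in the region where the fermions scatter. We call $\alpha$ the twist. Chiral couplings are restored in Sects.~\ref{IV} and~\ref{VI}.

At fixed energy, Eq.~(\ref{dirac}) becomes
\begin{equation}
-i\partial_z\Psi=M\Psi,\qquad M=\Sigma\,(E-\tau_3D-m\tau_1-\delta H),\qquad \delta H=\gamma\alpha\,(v-\Sigma),
\label{M}
\end{equation}
with $D=\sigma_1(-i\partial_x-a_x)+\sigma_2(-i\partial_y-a_y)$. The operator $D$ anticommutes with $\sigma_3$, so its nonzero modes come in pairs. Choose an orthonormal set with $\sigma_3u=u$ and $D^2u=\lambda^2u$, $\lambda>0$, and put $d=Du/\lambda$. On each pair $(u,d)$ we have $D=\lambda\sigma_1$. The zero modes have definite $\sigma_3$, and by the index theorem those with spin up outnumber those with spin down by $N$~\cite{AC}.

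Each pair, together with the two chiralities, defines a block of four components. The block carries flux when $E>\lambda$; by Eq.~(\ref{anti}) we need only $E>0$. We remove $\lambda$ by the analogue of the usual boost along the wall~\cite{KPSW}:
\begin{equation}
E=p\cosh\eta,\qquad \lambda=p\sinh\eta,\qquad \Psi=e^{\eta X/2}\Phi,\qquad X=\tau_3\sigma_1 .
\end{equation}
The matrix $X$ commutes with $\tau_3$ and anticommutes with $\Sigma$ and $\tau_1$. Chirality and flux are thus preserved, and within the block
\begin{equation}
-i\partial_z\Phi=\Sigma\left(p-m\tau_1-e^{\eta X/2}\,\delta H\,e^{\eta X/2}\right)\Phi .
\label{boosted}
\end{equation}

For $\alpha=0$, the spin $\sigma_3=s$ is conserved. For each $s$, Eq.~(\ref{boosted}) is the one dimensional Dirac equation without a field, at energy $p$. The two values of $s$ are related by conjugation with $\tau_1$, so they have the same reflection probability $\cR(p)$. It equals one for $p\le m_0$. For a step it is $(p-\tilde p)/(p+\tilde p)$ above threshold, with $\tilde p=\sqrt{p^2-m_0^2}$, and for a kink it is given in Ref.~\cite{Ayala94}. In the symmetric phase, the incoming wave has $\chi=s$ and the outgoing wave has $\chi=-s$. A zero mode obeys the same equation with $p=E$, but with only one value of $s$.

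We now include $\alpha$ to first order. The integrand of Eq.~(\ref{current}) is determined by $M$, $\Sigma$ and $\tau_3$. In particular, the occupations enter through the matrix function $f(\gamma(E-vM))$ at $z=\pm\infty$, so degeneracies require no choice of basis. The integrand is therefore unchanged by any $z$ independent transformation that preserves the flux and commutes with $\tau_3$. If the transformation also commutes with the unperturbed $M$, any part of the perturbation that it reverses cannot contribute at first order.

Changing the sign of one block is such a transformation, and so is multiplying $\Phi$ by $\sigma_3$ in one block. We may thus drop all matrix elements between different blocks, and then those that flip $s$. In each block we replace $\alpha$ by $\bar\alpha+\sigma_3\hat\alpha$, where
\begin{equation}
\bar\alpha=\tfrac12\left(\langle u|\alpha|u\rangle+\langle d|\alpha|d\rangle\right),\qquad
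\hat\alpha=\tfrac12\left(\langle u|\alpha|u\rangle-\langle d|\alpha|d\rangle\right).
\end{equation}
Then $\delta H=\gamma(v\bar\alpha+v\hat\alpha\sigma_3-\bar\alpha\Sigma-\hat\alpha\tau_3)$. In Eq.~(\ref{boosted}), the terms with $\sigma_3$ and $\Sigma$ are unchanged by the exponentials. The other two are multiplied by $e^{\eta X}$, whose spin diagonal part is $E/p$. We obtain
\begin{equation}
-i\partial_z\Phi=\left[A_s+\Sigma\,(p-U_s-m\tau_1)\right]\Phi,\qquad
U_s=\gamma v\Big(\frac{E}{p}\bar\alpha+s\hat\alpha\Big),\qquad
A_s=\gamma\Big(\bar\alpha+s\frac{E}{p}\hat\alpha\Big).
\label{reduced}
\end{equation}
This is again the equation without a field, at energy $p-U_s$ and with all momenta shifted by $A_s$.

\section{Reflection probabilities}\label{IV}

Let $R_{\chi\to\chi'}$ be the probability of reflection from chirality $\chi$ to $\chi'$, summed over initial and final channels. The asymmetry that Refs.~\cite{ABPP,APP,AB} set out to compute is measured by
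\begin{equation}
\Delta(E)=R_{R\to L}-R_{L\to R}.
\end{equation}
Take $\alpha=0$ in Eq.~(\ref{background}). Each open pair contributes $\cR(p)$ to both terms and drops out. Each zero mode contributes $s\cR(E)$. Hence
\begin{equation}
\Delta(E)=N\,\cR(E).
\label{delta}
\end{equation}
This is exact for every wall and every $B(x,y)$. The asymmetry is thus present even without a chiral coupling, and it is due entirely to the zero modes, which form the lowest Landau level.

The value $\Delta=N$ also holds for arbitrary chiral potentials, at any energy at which no channel is open in the broken phase. Let $n_{\rm in}$ and $n_{\rm out}$ count the right-handed channels. Unitarity gives
\begin{equation}
n_{\rm in}=R_{R\to R}+R_{R\to L},\qquad n_{\rm out}=R_{R\to R}+R_{L\to R},
\end{equation}
so that $\Delta=n_{\rm in}-n_{\rm out}$. This is the net number of eigenvalues of the asymptotic right-handed Hamiltonian that cross $E$ upwards as $p_z$ runs over the real line. For $\sigma_3p_z+D$, the branches $\pm\sqrt{p_z^2+\lambda^2}$ give no net crossing and the zero modes give $N$. Adding $a^0-\sigma_3a^z$ does not change the count, because this term is bounded, while all eigenvalues have modulus at least $|p_z|$.

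We can now see why a nonzero $\Delta$ gives no net charge. Let $\bar\Delta$ be the same asymmetry for the antiparticles of the $R$ and $L$ fields. The net gain in left-handed number is measured by $\Delta-\bar\Delta$. In the backgrounds of Refs.~\cite{ABPP,APP,AB}, the map~(\ref{mirror}) gives $\bar\Delta=\Delta$. Time reversal, $\Psi\to\sigma_2\Psi^*$, exchanges the processes $R\to L$ and $L\to R$, but it also reverses $\bm a$. Thus
\begin{equation}
\Delta(-B)=-\Delta(B),\qquad \bar\Delta(B)=\Delta(B)=-\Delta(-B).
\end{equation}
The last equality is the correct $CPT$ relation. The net densities in the concluding section of Ref.~\cite{ABPP}, in Eq.~(58) of Ref.~\cite{APP} and in Eq.~(42) of Ref.~\cite{AB} are obtained from its zero field form, in which $B$ is not reversed. This makes particles and antiparticles add when they in fact cancel.

\section{Axial current in a twisted field}\label{V}

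A twist can break the symmetry~(\ref{mirror}). To find the resulting current, define
\begin{equation}
F(w,P)=\cR(P)\,f\big(\gamma(w-vP)\big)+[1-\cR(P)]\,f\big(\gamma(w+v\tilde P)\big)-f\big(\gamma(w+vP)\big),
\label{F}
\end{equation}
with $\tilde P=\sqrt{P^2-m_0^2}$. The three terms are the reflected flux, the flux transmitted from the broken phase and the equilibrium flux. By Eq.~(\ref{reduced}), the outgoing channel with spin $s$ has excess occupation $F(E-vA_s,\,p-U_s)$. Its first order variation is
\begin{equation}
\delta F_s=-\gamma v\bar\alpha\Big(\partial_w+\frac Ep\partial_P\Big)F
-s\gamma v\hat\alpha\Big(\frac Ep\partial_w+\partial_P\Big)F ,
\label{dF}
\end{equation}
evaluated at $w=E$ and $P=p$. The expansion fails within a distance $O(\alpha)$ in energy from the thresholds $p=0$ and $p=m_0$. In those windows $F$ varies only by $O(\alpha^{1/2})$, so they contribute $O(\alpha^{3/2})$ and do not affect the linear term.

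The first term of Eq.~(\ref{dF}) is $-\gamma v\bar\alpha\,dF/dE$. It integrates to zero, since $F$ vanishes at $p=0$ and at infinity. For a zero mode $E=p$ and both terms are of this kind. The second term cancels in the sum over $s$, so $J_V=0$ at this order. In $J_5$ it is weighted by the outgoing chirality $-s$. Using $E\,dE=p\,dp$, we find that one block contributes
\begin{equation}
\delta J_5^+=\frac{\gamma v\hat\alpha}{\pi}\int_0^\infty dp\,\Big(\partial_wF+\frac pE\,\partial_PF\Big)
=\frac{\gamma v\hat\alpha}{\pi}\,\lambda^2\int_0^\infty dp\,\Big(\frac{\partial_wF}{E^2}-\frac{F}{E^3}\Big).
\label{block}
\end{equation}
In the second step we wrote $\partial_PF=dF/dp-(p/E)\partial_wF$ and integrated by parts, with $d(p/E)/dp=\lambda^2/E^3$. The right-hand side is $(2\gamma v/\pi)\,\hat\alpha\,G(\lambda^2)$, where
\begin{equation}
G(\lambda^2)=\lambda^2\frac{d}{d\lambda^2}\int_0^\infty dp\,\frac{F\big(\sqrt{p^2+\lambda^2},\,p\big)}{\sqrt{p^2+\lambda^2}} .
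\label{G}
\end{equation}

The map~(\ref{mirror}) preserves $\lambda$ and $\sigma_3$ and reverses $\hat\alpha$. By Eq.~(\ref{anti}), antiparticles therefore cancel the term of order zero and double the term~(\ref{block}). Since $2\hat\alpha$ is the trace of $\sigma_3\alpha$ over a pair, the net current to first order in the twist is
\begin{equation}
J_5=\frac{2\gamma v}{\pi}\,\Tr\left[\sigma_3\,\alpha\,G(D^2)\right].
\label{main1}
\end{equation}
The trace is over two component spinors on the box, with $G(0)=0$. This result holds for any wall profile, mass and speed, and to all orders in the normal field. The wall enters only through its zero field reflection probability.

The function $G$ has a definite sign. Indeed, $F$ is a positive combination of differences $f(x)-f(x')$ with $0<x<x'$, and $f$ is decreasing and convex for positive argument. Hence $F>0$ and $\partial_wF<0$, so that $G(\lambda^2)<0$ for all $\lambda>0$.

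To display the role of helicity, take a weak field of zero mean in a large box, with Fourier modes $e^{i\bm q\cdot\bm x}$ and $\bm q$ parallel to the wall. The helicity density in the plasma frame is
\begin{equation}
\langle\bm a\cdot\bm\nabla\times\bm a\rangle=\sum_{\bm q}h_{\bm q},\qquad h_{\bm q}=2\,\mathrm{Re}\,(\alpha_{\bm q}^*B_{\bm q}).
\end{equation}
In $D^2=(-i\bm\nabla_\perp-\bm a_\perp)^2-\sigma_3B$, only the last term survives the trace with $\sigma_3$ at first order in $\bm a_\perp$. Thus
\begin{equation}
\Tr[\sigma_3\alpha G(D^2)]=-2\cA\sum_{\bm q}\alpha_{\bm q}^*B_{\bm q}\int\frac{d^2k}{(2\pi)^2}\,
\frac{G(\bm k^2)-G((\bm k+\bm q)^2)}{\bm k^2-(\bm k+\bm q)^2}.
\end{equation}
The quotient equals $\int_0^1d\xi\,G'\big((\bm k+\xi\bm q)^2+\xi(1-\xi)q^2\big)$. The integral over $\bm k$ is then elementary and gives the form factor familiar from heat kernel expansions~\cite{BV}:
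\begin{equation}
\Tr[\sigma_3\alpha G(D^2)]=\frac{\cA}{4\pi}\sum_{\bm q}h_{\bm q}\langle G\rangle_q,\qquad
\langle G\rangle_q\equiv\int_0^1d\xi\,G\big(\xi(1-\xi)q^2\big).
\label{weak}
\end{equation}
Since $G<0$, every helical mode produces a nonzero axial current, of sign opposite to its helicity, whatever the wall.

For total reflection, $\cR=1$, put $v=\tanh\theta_v$ and $p=\lambda\sinh\theta$. The integral in Eq.~(\ref{G}) becomes $2\int_0^{\theta_v}d\theta\,f(\lambda\cosh\theta)$, and $G$ reduces to
\begin{equation}
G_\infty(\lambda^2)=-\int_0^{\theta_v}d\theta\;\varphi(\lambda\cosh\theta),\qquad \varphi(\epsilon)=-\epsilon f'(\epsilon).
\label{Ginf}
\end{equation}
For a general wall, the integrand of Eq.~(\ref{G}) differs from this case only at $p>m_0$, where it is smooth in $\lambda^2$. Hence $G=G_\infty+O(\lambda^2)=-\gamma v\lambda/(4T)+O(\lambda^2)$. Using $\int_0^1d\xi\sqrt{\xi(1-\xi)}=\pi/8$, we obtain at small $q$
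\begin{equation}
\frac{J_5}{\cA}\simeq-\frac{\gamma^2v^2}{64\pi T}\sum_{\bm q}q\,h_{\bm q},
\label{small1}
\end{equation}
independently of the mass and the profile.

\section{Axial current for chiral couplings}\label{VI}

We now let the two chiralities couple differently, as in Ref.~\cite{ABPP}, and take
\begin{equation}
a^\mu_\chi=e_\chi(z)\,(\gamma vY_z,\,Y_x,\,Y_y,\,\gamma Y_z).
\end{equation}
Here $\bm Y(x,y)$ is the hypercharge potential in the plasma frame, with zero mean and $\bm q\cdot\bm Y_{\bm q}=0$. From now on $h_{\bm q}=i\bm Y_{\bm q}^*\cdot(\bm q\times\bm Y_{\bm q})$ denotes its helicity spectrum. The functions $e_\chi(z)$ have bounded variation and tend to $e_\chi=g'y_\chi/2$ at $z\to-\infty$. They allow for a gradual conversion of the field in front of the wall, and the model of Ref.~\cite{ABPP} has them constant for $z<0$.

We consider a step wall with $m_0\to\infty$ and work to second order in $\bm Y$. By Eq.~(\ref{anti}), terms proportional to $|Y_{z\bm q}|^2$ or $|\bm Y_{\perp\bm q}|^2$ cancel between particles and antiparticles, and terms proportional to $h_{\bm q}$ are doubled.

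All channels now lie in the symmetric phase. Put $\nu_i=f_i-f(\gamma E)$, and write $\chi_j=-\chi_i+2\chi_i\delta_{\chi_i\chi_j}$ in Eq.~(\ref{current}). Unitarity gives the exact expressions
\begin{align}
J_V&=\int\frac{dE}{2\pi}\Big[\sum_i\nu_i-\sum_j\nu_j\Big],\label{JVexact}\\
J_5&=\int\frac{dE}{2\pi}\Big[-\sum_i\chi_i\nu_i-\sum_j\chi_j\nu_j+2\sum_{\chi_j=\chi_i}\chi_i\nu_i|S_{ji}|^2\Big].
\label{J5exact}
\end{align}

The terms without $S$ involve only the asymptotic modes, where the chiralities decouple. We can apply Eq.~(\ref{reduced}) to each chirality separately, with twist $\alpha_\chi=e_\chi Y_z$ and with the operator $D_\chi$ built from $e_\chi\bm Y_\perp$. The terms with $\bar\alpha$ sum to a trace of the form $\Tr[\alpha_\chi g(D_\chi^2)]$, which vanishes at order zero because $Y_z$ has zero mean. It has no part linear in $\bm Y_\perp$ either, since the spin trace of the diagonal kernel is real and complex conjugation reverses $\bm Y_\perp$.

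The terms with $\hat\alpha$ shift the momenta $p_z=A_s\pm(p-U_s)$ by $\chi\hat\alpha\epsilon/p_z$. They therefore shift the occupations by $\chi\gamma v\hat\alpha\,\varphi(\epsilon)/p_z$. Write $p_z=\lambda\sinh\theta$, so that $\epsilon=\lambda\cosh(\theta-\theta_v)$ and $dE/|p_z|=|d\theta|$. Incoming channels have $\theta>0$ and outgoing ones have $\theta<0$. One pair of chirality $\chi$ then contributes
\begin{align}
\delta J_5^+&=-\frac{\gamma v\hat\alpha}{2\pi}\int d\theta\,\mathrm{sgn}(\theta)\,\varphi(\epsilon)=\frac{\gamma v\hat\alpha}{\pi}\,G_\infty(\lambda^2),\label{lead5}\\
\delta J_V^+&=\chi\frac{\gamma v\hat\alpha}{2\pi}\,\mathcal N(\lambda^2),\qquad
\mathcal N(\lambda^2)=\int d\theta\,\varphi(\lambda\cosh\theta)=-2\int_0^\infty dp\,f'\big(\sqrt{p^2+\lambda^2}\big).
\label{leadV}
\end{align}
The sums over pairs are given by Eq.~(\ref{weak}).

It remains to find the probability of reflection without a change of chirality. Inside the wall $\partial_z\Psi=m_0\tau_2\sigma_3\Psi$, so the decaying solution imposes the bag condition $\Psi_L=-i\sigma_3\Psi_R$ at $z=0$. We unfold the problem by setting $\psi(z)=\Psi_R(z)$ for $z<0$ and $\psi(z)=i\sigma_3\Psi_L(-z)$ for $z>0$. Then $\psi$ is a continuous right-handed Weyl spinor on the whole line, in the potential
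\begin{equation}
Q(z)\,\big(\gamma vY_z,\,Y_x,\,Y_y,\,-\mathrm{sgn}(z)\gamma Y_z\big),\qquad
Q(z)=\begin{cases}e_R(z),&z<0,\\ e_L(-z),&z>0.\end{cases}
\label{unfold}
\end{equation}
Reflection without a change of chirality is backscattering of $\psi$. Its amplitude vanishes at $\bm Y=0$, so the Born approximation gives its probability to the order we need.

For each mode, take the $x$ axis along $\bm q$. The process $R\to R$ takes the momentum $E\bm n=(\bm k,p)$ to $E\bm n'=(\bm k',-p')$, with $\bm k'=\bm k+\bm q$ and $p,p'>0$. Let $b^\mu$ be the integral over $z$ of $e^{i(p+p')z}$ times the $\bm q$ component of the potential~(\ref{unfold}). In particular,
\begin{equation}
b^0=\gamma vY_{z\bm q}\,\hat Q(p+p'),\qquad b^y=Y_{y\bm q}\,\hat Q(p+p'),\qquad
\hat Q(\kappa)=\frac i\kappa\int e^{i\kappa z}\,dQ(z).
\end{equation}
The probability is
\begin{equation}
|S|^2=\frac{E^2}{4pp'}\,\mathrm{tr}\left[(1+\bm\sigma\cdot\bm n')(b^0-\bm\sigma\cdot\bm b)(1+\bm\sigma\cdot\bm n)(b^{0*}-\bm\sigma\cdot\bm b^*)\right].
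\label{born}
\end{equation}
The process $L\to L$ from $\bm k'$ to $\bm k$ has the conjugate amplitude, and its incoming momentum along $z$ is $p'$. In Eq.~(\ref{J5exact}), the probability~(\ref{born}) is thus weighted by $2[\nu(p)-\nu(p')]$, where $\nu(p)=f(\gamma(E-vp))-f(\gamma E)$.

Consider the terms of the trace that mix $Y_y$ and $Y_z$. Those with two or four Pauli matrices are odd in $k_y$ and integrate to zero. The terms with three Pauli matrices add up to
\begin{equation}
2i\left[(\bm n'-\bm n)\cdot(\bm b\times\bm b^*)+(b^{0*}\bm b-b^0\bm b^*)\cdot(\bm n'\times\bm n)\right].
\end{equation}
In the first of these, $\bm b\times\bm b^*$ points along $x$ and $n'_x-n_x=q/E$. This term is even under $k_x\to-k_x-q$, which exchanges $p$ and $p'$, so it drops out against the odd weight. In the second, we use $(\bm n'\times\bm n)_y=-(p'k_x+pk_x')/E^2$ and $h_{\bm q}=iq(Y_{z\bm q}^*Y_{y\bm q}-\mathrm{c.c.})$. The part of Eq.~(\ref{born}) that contributes is then
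\begin{equation}
-\frac{\gamma v\,h_{\bm q}}{2q}\,|\hat Q(p+p')|^2\,\frac{p'k_x+pk_x'}{pp'} .
\end{equation}
With $K=k_x+q/2$, the kinematics gives
\begin{equation}
p-p'=\frac{2qK}{p+p'},\qquad p'k_x+pk_x'=K\,\frac{(p+p')^2+q^2}{p+p'} .
\end{equation}

We now integrate over $E$ and $\bm k$, add Eq.~(\ref{lead5}) for both chiralities, and include antiparticles. The result is
\begin{equation}
\frac{J_5}{\cA}=\gamma v\sum_{\bm q}h_{\bm q}\left[\frac{e_R^2+e_L^2}{4\pi^2}\,\langle G_\infty\rangle_q-I(q)\right],
\label{main2}
\end{equation}
where
\begin{equation}
I(q)=\frac1{2\pi^3}\int_0^\infty dE\int d^2k\;|\hat Q(p+p')|^2\,
\frac{\nu(p)-\nu(p')}{p-p'}\,\frac{K^2\,[(p+p')^2+q^2]}{pp'\,(p+p')^2},
\label{I}
\end{equation}
and $\bm k$ ranges over the region where $p$ and $p'$ are real. The integral converges, because $\kappa|\hat Q(\kappa)|$ is bounded and $2q|K|\le(p+p')^2$. Since $\nu$ increases with $p$, we have $I\ge0$. The two terms in Eq.~(\ref{main2}) thus have the same sign, and the current of a helical mode never vanishes. For constant and equal couplings, $\hat Q=0$ and we recover Eq.~(\ref{main1}) with $\cR=1$.

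For $e_R\ne e_L$, the limit $q\to0$ can be evaluated in closed form. The integrand over $p$ in Eq.~(\ref{I}) falls as $p^{-3}$ for $p^2\gg qE$, so the leading term comes from grazing fermions with $p,p'=O(\sqrt{qE})$. In that region
\begin{equation}
|\hat Q|^2\to\frac{(e_R-e_L)^2}{(p+p')^2},\qquad
\frac{\nu(p)-\nu(p')}{p-p'}\to-\gamma vf'(\gamma E),\qquad
K\to E\cos\phi,
\end{equation}
with $d^2k=p\,dp\,d\phi$. Since $|p^2-p'^2|=2q|K|$, we can parametrize $p$ and $p'$ by $\sqrt{2q|K|}\cosh t$ and $\sqrt{2q|K|}\sinh t$, in the appropriate order. This gives
\begin{equation}
\int\frac{dp}{p'(p+p')^2}=\frac{1}{4q|K|},\qquad \int_0^{2\pi}d\phi\,\frac{K^2}{4q|K|}=\frac Eq .
\end{equation}
The remaining integral is $-\gamma v\int_0^\infty dE\,Ef'(\gamma E)=vT\ln2/\gamma$. The first term of Eq.~(\ref{main2}) is of order $q$ and can be neglected. Therefore
\begin{equation}
\frac{J_5}{\cA}\simeq-\frac{\ln2}{8\pi^3}\,g'^2(y_R-y_L)^2\,v^2\,T\sum_{\bm q}\frac{h_{\bm q}}{q},
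\label{small2}
\end{equation}
for any fixed profiles $e_\chi(z)$. Comparison with Eq.~(\ref{small1}) shows that the chiral coupling enhances the current by a factor of order $(T/q)^2$.

Finally, Eq.~(\ref{leadV}) gives the fermion number current
\begin{equation}
\frac{J_V}{\cA}=\gamma v\,\frac{e_R^2-e_L^2}{8\pi^2}\sum_{\bm q}h_{\bm q}\,\langle\mathcal N\rangle_q ,\qquad \mathcal N(0)=1 .
\label{JV}
\end{equation}
This provides an independent check of signs and normalization. According to the anomaly, removing a helicity $\mathcal H$ creates a fermion number $(e_R^2-e_L^2)\mathcal H/8\pi^2$~\cite{Giovannini}. The wall sweeps a plasma volume $\gamma v$ per unit area and time. At $q\to0$, Eq.~(\ref{JV}) is precisely the resulting rate. The axial current~(\ref{small2}) is a separate effect, with a different dependence on the hypercharges, the speed and the wave number.

\section{Conclusions and outlook}\label{VII}

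A uniform hypermagnetic field does not act as a source of $CP$ violation at a planar bubble wall. It does produce a reflection asymmetry for particles, which is fixed by the magnetic flux. The asymmetry for antiparticles is the same, so the net chiral charges vanish. This holds for arbitrary chiral couplings, masses, wall profiles and speeds, and it survives collisions.

The idea of Ref.~\cite{ABPP}, that the chiral coupling to a hypermagnetic field can separate axial charge at the wall, is realized when the field has helicity. Equation~(\ref{main1}) gives the net current for any wall with a vectorlike coupling, and Eq.~(\ref{main2}) gives it for heavy fermions with chiral couplings. In both cases it is of order $v^2$ for a slow wall and, in weak fields, has the sign opposite to the helicity.

The results for twisted fields are leading terms in the stated expansions, for prescribed fields with wave vectors parallel to the wall. We have not solved the case in which the mass is finite and the coupling is chiral at the same time. We expect Eq.~(\ref{small2}) to persist there, since any wall is impenetrable to grazing fermions, but we have not proved it. These results also neglect collisions, so the growth at small $q$ should not be extrapolated to wavelengths beyond the mean free path. A prediction for the baryon number would require these currents to be combined with transport equations, with the back reaction on the field and with sphaleron washout in the broken phase.

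\end{document}
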